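# A one-page proof that Sidon sets have diameter greater than $k^2-\frac{4\sqrt2}{3}k^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Bryant proved that a Sidon set with $k$ elements has diameter at least $k^2-1.99405\,k^{3/2}$ when $k$ is large. We give a one-page proof that works for every $k$ and replaces $1.99405$ by $4\sqrt2/3=1.8856\ldots$, the best constant currently known. We apply the Erdős–Turán argument to the set and to its mirror image, giving the window at position $x$ the weight $x$. The proof uses the Cauchy–Schwarz inequality once. It needs no case analysis, no separate treatment of the ends of the set, and no numerical optimization.

## 1. Introduction

A set $A\subset\mathbb Z$ is a *Sidon set* if every positive integer has at most one representation $a-b$ with $a,b\in A$. For finite $A$, write $\operatorname{diam}A=\max A-\min A$. Let $R_2(n)$ be the largest size of a Sidon subset of $\{1,\dots,n\}$. The main theorem of [4] is the following.

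**Theorem A (O'Bryant).** *If $k$ is sufficiently large, every Sidon set $A$ with $k$ elements satisfies $\operatorname{diam}A\ge k^2-1.99405\,k^{3/2}$. If $n$ is sufficiently large, then $R_2(n)<n^{1/2}+0.99703\,n^{1/4}$.*

### Previous results

Each of the following works proves $\operatorname{diam}A\ge k^2-(b+o(1))k^{3/2}$.

| Source | $b$ | Method |
|---|---|---|
| Erdős–Turán [1]; Lindström [2] | $2$ | counting in a sliding window; summing small differences |
| Balogh–Füredi–Roy [3] | $1.996$ | case analysis combining these two arguments |
| O'Bryant [4] | $1.99405$ | case analysis using windows on $A$ and on a truncation of $A$ |
| Carter–Hunter–O'Bryant [5, §2] | $1.99058$ | two window lengths, two cases, four tuned parameters |
| Carter–Hunter–O'Bryant [5, §3] | $1.96365$ | computer-assisted case analysis |
| Hou–Zhao [6] | $1.887$ | eight windows with boundary weights, certified by computer |
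| Carter–O'Bryant–Tao [7] | $1.88607$ | windows and "tables", certified by computer |
| Cintioli [8] | $4\sqrt2/3$ | a ramp window and a table built from a renewal measure |

The strongest result I know of is Cintioli's [8, Theorem 1.6]:
$$\operatorname{diam}A\ge k^2-\tfrac{4\sqrt2}{3}k^{3/2}+\tfrac89k-O(\sqrt k).$$
That theorem also gives $\operatorname{diam}A>k^2-\frac{4\sqrt2}{3}k^{3/2}$ for $k\ge1600$. The shortest earlier proof of Theorem A that I know of is the hand-checkable one in [5, §2].

All these proofs of $b<2$ treat the ends of $A$ specially. The papers [3, 4, 5] split into cases according to how $A$ is distributed near its ends. The papers [6, 7, 8] construct an auxiliary function, called a table or boundary weight, which corrects for the ends. They must then verify a covering inequality for this function and estimate its norm. In [6, 7] the function is found numerically. In [8] it is obtained from renewal theory, with an exponential convergence estimate and Plancherel's theorem.

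### What is new

We give a direct proof of the following statement.

**Theorem 1.** *Every Sidon set $A$ with $k\ge1$ elements satisfies*
$$\operatorname{diam}A>k^2-\frac{4\sqrt2}{3}\,k^{3/2}.$$

Both parts of Theorem A follow, with explicit thresholds (Section 3).

The contribution is the proof, in which the whole analysis of the ends is replaced by one observation. If the window at position $x$ is given weight $x$, then the contribution of a pair $a,b\in A$ to the second moment depends on where the pair lies. After adding the contribution of the mirror-image pair, it depends only on $a-b$, and so the Sidon property can be applied.

The other ingredients are known. The second-moment scheme is that of Erdős and Turán [1]. Nonconstant windows are used in [6, 7]. The ramp window and the constant $4\sqrt2/3$ both appear in [8], and I do not improve the asymptotic bound of that paper. Reflection is used in [4, 5] to average the two ends of $A$. To my knowledge, its combination with a linear weight is new. The proof uses no result from any of these papers.

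## 2. Proof of Theorem 1

Translate $A$ so that $A\subset[0,N]$, where $N=\operatorname{diam}A$. Put
$$T=\sqrt2\,k^{3/2},\qquad W=N+\tfrac43T.$$
We must show that $W>k^2$.

Let $h(t)=2t/T^2$ for $0\le t\le T$, and $h(t)=0$ otherwise. Then
$$\int h(t)\,dt=1,\qquad \int t\,h(t)\,dt=\frac{2T}3,\qquad \int h(t)^2\,dt=\frac4{3T},\qquad \int t\,h(t)^2\,dt=1.$$
Smooth $A$ and its mirror image $N-A$ by $h$, and form a weighted second moment:
$$u(x)=\sum_{a\in A}h(x-a),\qquad v(x)=\sum_{a\in A}h(x-N+a),\qquad E=\int x\,\bigl(u(x)^2+v(x)^2\bigr)\,dx.$$
Both $u$ and $v$ vanish outside $[0,N+T]$.

**Step 1: a lower bound for $E$.** We have
$$\int x\,(u+v)\,dx=\sum_{a\in A}\int\bigl((t+a)+(t+N-a)\bigr)h(t)\,dt=kW.$$
By the Cauchy–Schwarz inequality and $(u+v)^2\le2(u^2+v^2)$,
$$k^2W^2\le\int_0^{N+T}x\,dx\cdot\int x\,(u+v)^2\,dx\le (N+T)^2E.\tag{1}$$

**Step 2: an upper bound for $E$.** Expand $u^2$ and $v^2$ as sums over ordered pairs $(a,b)\in A^2$. The pair $(a,b)$ contributes
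$$\int x\,h(x-a)\,h(x-b)\,dx+\int x\,h(x-N+a)\,h(x-N+b)\,dx$$
to $E$. This is symmetric in $a$ and $b$, so suppose that $r=a-b\ge0$. Substitute $x=t+b$ in the first integral and $x=t+N-a$ in the second. The contribution becomes
$$K(r):=\int (N+2t-r)\,h(t)\,h(t-r)\,dt,$$
which depends only on $r$.

For real $r\ge0$, the integrand vanishes unless $r\le t\le T$. As $r$ grows, this range shrinks, and on it the nonnegative factors $N+2t-r$ and $h(t-r)$ decrease. So $K$ is nonnegative and nonincreasing on $[0,\infty)$. Since each positive integer is the difference of at most one pair,
$$E\le kK(0)+2\sum_{r=1}^\infty K(r)\le kK(0)+2\int_0^\infty K(r)\,dr.$$
Here $K(0)=\frac{4N}{3T}+2$. Putting $s=t-r$ and using the symmetry in $s$ and $t$,
$$2\int_0^\infty K(r)\,dr=2\iint_{s\le t}(N+s+t)\,h(s)h(t)\,ds\,dt=\iint(N+s+t)\,h(s)h(t)\,ds\,dt=W.$$
Therefore
$$E\le W+\frac{4kN}{3T}+2k.\tag{2}$$

**Step 3: comparison.** Let $\varepsilon=\dfrac{\sqrt2}{3\sqrt k}\in(0,1)$, so that
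$$\frac T3=\varepsilon k^2,\qquad \frac{4k}{3T}=2\varepsilon,\qquad 2k=9\varepsilon^2k^2.$$
Suppose that $W\le k^2$. Then
$$0<N+T=W-\varepsilon k^2\le(1-\varepsilon)W,\qquad N=W-4\varepsilon k^2\le(1-4\varepsilon)k^2.$$
By (2),
$$E\le k^2\bigl(1+2\varepsilon(1-4\varepsilon)+9\varepsilon^2\bigr)=(1+\varepsilon)^2k^2.$$
Now (1) gives $1\le(1-\varepsilon)^2(1+\varepsilon)^2=(1-\varepsilon^2)^2$, which is false. Hence $W>k^2$. $\qquad\blacksquare$

## 3. Deduction of Theorem A

Put $c=2\sqrt2/3$, so that $c^2=8/9$ and $c<0.943$.

**Corollary 2.** *For every $n\ge5184$, we have $R_2(n)<n^{1/2}+c\,n^{1/4}+1$.*

*Proof.* Let $k=R_2(n)$ and $y=n^{1/4}$. Since $5184=(9c)^4$, we have $y\ge9c$. Theorem 1 gives $k^2-y^4<2c\,k^{3/2}$. Dividing by $k+y^2\ge2y\sqrt k$, we get $k-y^2<ck/y$. Thus
$$k<\frac{y^3}{y-c}=y^2+cy+c^2+\frac{c^3}{y-c}\le y^2+cy+\frac98c^2=y^2+cy+1.\qquad\blacksquare$$

*Proof of Theorem A.* Since $2c<1.886<1.99405$, Theorem 1 gives the first assertion for every $k\ge1$. If $n\ge19^4$, then $1<0.054\,n^{1/4}$. Corollary 2 then gives $R_2(n)<n^{1/2}+0.997\,n^{1/4}$, which implies the second assertion. $\qquad\blacksquare$

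## 4. Remarks

**Repeated differences.** Suppose that each positive integer has at most $g$ representations $a-b$ with $a,b\in A$, so that $A$ is a *$g$-Golomb ruler*. The same proof gives
$$\operatorname{diam}A>\frac1g\Bigl(k^2-\frac{4\sqrt2}{3}k^{3/2}\Bigr)\qquad\text{for all }k,g\ge1.$$
Indeed, Steps 1 and 2 are valid for every $T>0$, the only change being that $W$ becomes $gW$ in (2). Take $T=\sqrt2\,k^{3/2}/g$ and multiply (1) by $g^2$. Then (1) and (2) hold in their original form with $(gN,gT,gW)$ in place of $(N,T,W)$, and Step 3 gives $gW>k^2$. This bound is contained in [8, Theorem 1.6] for $k\ge\max\{1600,5g\}$.

**Where the gain comes from.** This paragraph is explanation only and is not used above. With a flat window of length $T$, the Erdős–Turán argument gives $k^2\le(N+T)(1+k/T)$. There are two losses: the overhang $T$ of the window, and the diagonal term $k/T$. Up to lower-order terms, (1) and (2) say that
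$$k^2\le\Bigl(N+\frac23T\Bigr)\Bigl(1+\frac43\cdot\frac kT\Bigr).$$
The ramp multiplies the diagonal term by $4/3$. It also puts its mass toward the right, where the weight $x$ is larger, and this reduces the effective length from $N+T$ to $(N+T)^2/W\approx N+\frac23T$. After optimizing $T$, only the product $\frac43\cdot\frac23=\frac89$ matters, and the constant $2$ becomes $2\sqrt{8/9}=4\sqrt2/3$. By [8, Theorem 1.1], no choice of windows and tables in the framework of [7] gives a smaller constant.
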